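# Distributed facility location from one two-district inequality

Claude

*Autonomous unpublished manuscript*

**Abstract.** Filos-Ratsikas and Voudouris bounded the distortion of distributed facility location on the line in four settings: discrete or continuous, with or without strategyproofness. Each of their four lower bounds has its own induction on the number of districts. We replace all four inductions by one inequality between two districts, proved by comparing two instances that the mechanism cannot tell apart. A companion inequality gives the upper bounds, including the later optimal bound of 2 for the continuous setting. The paper is self-contained.

## 1. The model and the theorem

Let $Z\subseteq\mathbb R$ be the set of possible facility locations. It is finite in the *discrete* setting and equals $\mathbb R$ in the *continuous* setting. A *district* is a tuple $A=(x_1,\dots,x_\lambda)$ of real agent positions. Its average cost for a location $y$ is
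$$c_A(y)=\frac1\lambda\sum_{i=1}^{\lambda}|x_i-y|.$$
An *instance* is a list $I=(A_1,\dots,A_k)$ of $k\ge2$ districts of a common size $\lambda$.

A *mechanism* $M=(f,g)$ has two deterministic stages. First, each district $A$ receives a *representative* $f(A)\in Z$, which depends only on $A$ and $Z$. Then $g$ sees the list of representatives and outputs one of them, denoted $M(I)$. The rule $g$ may also depend on $Z$ and $\lambda$. We assume no anonymity, monotonicity or continuity of either stage.

The *distortion* of $M$ is the least $\rho\ge1$ such that
$$\sum_{d=1}^k c_{A_d}(M(I))\le\rho\sum_{d=1}^k c_{A_d}(o)$$
for every $Z$ allowed in the setting, every instance $I$ and every $o\in Z$. It is infinite if no such $\rho$ exists.

A mechanism is *strategyproof* if no agent can bring the output closer to her true position by misreporting. It is *ordinal* if it depends on the agents only through their rankings of $Z$ by distance.

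**Theorem.** *The smallest distortion attainable is as follows.*

| | Discrete | Continuous |
|---|:---:|:---:|
| All mechanisms | 3 | 2 |
| Strategyproof mechanisms | 7 | 3 |

*For ordinal mechanisms in the discrete setting it is also 7.*

## 2. Previous proofs and what is new

Filos-Ratsikas and Voudouris [1] proved this theorem with the interval $[2,3]$ in place of the entry 2. Filos-Ratsikas, Kanellopoulos, Voudouris and Zhang [3] then gave a mechanism with distortion 2; see also [4]. The continuous strategyproof upper bound goes back to Procaccia and Tennenholtz [5]. Statement numbers and comparisons below refer to the arXiv versions of [1–3].

**Lower bounds.** The simplest earlier proofs I know are those of [1]. In each setting they argue, by induction on $\mu$, that a good second stage must follow a majority of $\mu+1$ districts against $\mu$ (Lemmas 4.1, 4.4, 5.2 and 5.5 there). They then build further instances to exploit this. Later work on a related model uses the same inductive method [6].

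The main new result here is Lemma 1(ii), which eliminates the second stage without determining what it does. The lower bounds 3, 7 and 3 then take a few lines each. The lower bound 2 takes one extremal choice and one quadratic inequality.

The new proof also avoids two steps in the continuous arguments of [1] that need further justification:

- The induction steps treat a pair of representatives one of which is produced by the mechanism, but the conclusion is then used for arbitrary pairs.
- With two districts, the left representative is assumed to win. Reflection justifies this for one pair of locations, but not for all pairs at once.

**Upper bounds.** The proofs in [1] and [3] move agents until a worst-case instance is reached. Anshelevich, Filos-Ratsikas and Voudouris [2] already gave short proofs of the upper bounds 3 and 7 using a composition theorem. Lemma 1(i) is their argument stated district by district, and I claim no novelty for those bounds. What is new is that this form also gives the bound 2, in one paragraph. The analysis in [3] uses six lemmas and a final optimization.

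**Other borrowed ideas.** The mechanisms are those of [1, 3, 5]. Padding an instance with unanimous districts comes from [1]. Lemma 3 is a standard strategyproofness argument, versions of which appear in [1]. Switching agents one at a time to find a pivotal one is classical in social choice, as is the strategyproofness of medians [7].

## 3. The weight of a district

Fix $f$ and a finite $\rho\ge1$. For a district $A$ with representative $a=f(A)$, define its *weight against* a location $o\in Z\setminus\{a\}$ by
$$W_A(o)=\frac{\rho\,c_A(o)-c_A(a)}{|a-o|}.$$
Informally, this is the number of districts located entirely at $o$ that one copy of $A$ may outvote before the cost of $a$ exceeds $\rho$ times the cost of $o$.

Write $[z]$ for the district with all $\lambda$ agents at $z$. "Median" always means the left median.

**Lemma 1.**

(i) *If all weights are at least 1, then $(f,\mathrm{median})$ has distortion at most $\rho$.*

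(ii) *Suppose $(f,g)$ has distortion at most $\rho$. Then $f([z])=z$ for all $z\in Z$. Moreover, if districts $A,B$ of the same size have representatives $a\neq b$, then $W_A(b)$ and $W_B(a)$ are positive, and*
$$W_A(b)\,W_B(a)\ \ge\ 1. \tag{1}$$

*Proof.* (i) Let $a_d=f(A_d)$, and let $m$ be the median of the $a_d$. Since $m$ minimizes the total distance to the $a_d$, every $o\in Z$ satisfies
$$\sum_d c_{A_d}(m)\le\sum_d\bigl(c_{A_d}(a_d)+|a_d-m|\bigr)\le\sum_d\bigl(c_{A_d}(a_d)+|a_d-o|\bigr)\le\rho\sum_d c_{A_d}(o).$$

(ii) On the instance $([z],[z])$, the output is $f([z])$ and the optimal cost is zero. Hence $f([z])=z$.

For positive integers $r,s$, consider the two instances
$$(\underbrace{A,\dots,A}_{r},\underbrace{[b],\dots,[b]}_{s})
\qquad\text{and}\qquad
(\underbrace{[a],\dots,[a]}_{r},\underbrace{B,\dots,B}_{s}).$$
They have the same list of representatives, and therefore the same output.

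If the output is $a$, the first instance gives $r\,c_A(a)+s|a-b|\le\rho\,r\,c_A(b)$, that is, $W_A(b)\ge s/r$. If it is $b$, the second instance likewise gives $W_B(a)\ge r/s$.

Thus $W_B(a)\ge1/\tau$ for every positive rational $\tau>W_A(b)$. As $W_B(a)$ is finite, this forces $W_A(b)>0$. Letting $\tau$ decrease to $W_A(b)$ gives (1). ∎

Weights are ratios of distances, so we may compute them in any affine coordinate on the line. This only relabels points and assumes no invariance of the mechanism.

## 4. The lower bounds 3, 7 and 3

Let $M=(f,g)$ have finite distortion $\rho$.

**Corollary 2.** *Let $A,B$ be districts of the same size, with all agents in $[0,1]$ and with mean positions $\alpha,\beta$. If $f(A)=0$ and $f(B)=1$, then*
$$(\rho+1)(1+\beta-\alpha)\ge4. \tag{2}$$

*Proof.* Here $W_A(1)=(\rho+1)(1-\alpha)-1$ and $W_B(0)=(\rho+1)\beta-1$. Two positive numbers with product at least 1 have sum at least 2. ∎

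**Lemma 3.** *Let $M$ be strategyproof and let $f(A)=a$. Obtain $A'$ from $A$ by moving one agent to a point $x$ whose unique nearest location in $Z$ is $a$. Then $f(A')=a$.*

*Proof.* In the instance $(A',A')$, let the two copies of this agent report their old position, one after the other. Strategyproofness gives
$$|x-f(A')|=|x-M(A',A')|\le|x-M(A,A')|\le|x-M(A,A)|=|x-a|.$$
Hence $f(A')=a$. ∎

Let $D_j(y)$ be the district whose first $j$ agents are at $y$ and whose other $\lambda-j$ agents are at $0$.

**Discrete mechanisms: $\rho\ge3$.** Take $Z=\{0,1\}$. Since $f([0])=0$ and $f([1])=1$, there is a $j$ such that $A=D_{j-1}(1)$ has representative $0$ and $B=D_j(1)$ has representative $1$. Their means differ by $1/\lambda$, so (2) gives
$$(\rho+1)(1+1/\lambda)\ge4. \tag{3}$$
Let $\lambda\to\infty$.

**Discrete strategyproof or ordinal mechanisms: $\rho\ge7$.** Take the same $A$ and $B$, and let $0<\varepsilon<\frac12$. In $A$, move the $\lambda-j+1$ agents at $0$ to $\frac12-\varepsilon$. In $B$, move the $j$ agents at $1$ to $\frac12+\varepsilon$. Neither representative changes. For a strategyproof mechanism this follows from Lemma 3, and for an ordinal one it holds because no ranking changes.

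Each of these $\lambda+1$ moves lowers $\beta-\alpha$ by $(\frac12-\varepsilon)/\lambda$. So (2) now gives
$$(\rho+1)(1+1/\lambda)(\tfrac12+\varepsilon)\ge4.$$
Let $\varepsilon\to0$ and $\lambda\to\infty$.

**Continuous strategyproof mechanisms: $\rho\ge3$.** Let $j$ be least such that $b:=f(D_j(y))\ne0$ for some $y$. Since $f([z])=z$ for all $z$, such a $j$ exists and $1\le j\le\lambda$. By Lemma 3, $f(D_j(b))=b$. By minimality, $f(D_{j-1}(b))=0$. Rescale so that $b=1$. Then (2) again gives (3), and we let $\lambda\to\infty$.

## 5. The continuous lower bound 2

We take a district whose representative overrules as large a majority as possible. We then play it against a district with a slightly larger majority.

Suppose $Z=\mathbb R$ and $M$ has distortion $\rho<2$. Fix an even $\lambda\ge6/(2-\rho)$.

**The district $A$.** Let $j$ be largest such that some district $A$ has $j$ agents at a point $z$, the rest at a point $x\ne z$, and a representative $a$ with $|a-x|\le|a-z|$. Any evenly split district qualifies, after naming its two points suitably. No district qualifies with $j=\lambda$, since $f([z])=z$. Hence $p:=j/\lambda$ lies in $[\frac12,1)$.

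Put $u=4p-2\ge0$. We have $a\neq z$, since otherwise $x=z$. So we may choose coordinates with
$$a=0,\qquad z=u+\frac1{1+u}.$$
Then $|x|\le z$. For every $b>0$, the triangle inequality gives $2|x-b|-|x|\le z+2b$, and therefore
$$
\begin{aligned}
b\,W_A(b)&\le 2c_A(b)-c_A(0)\\
&\le(1-p)(z+2b)+p\,(2|z-b|-z)
=\begin{cases}z-ub,& b\le z,\\ 2b-(1+u)z,& b\ge z.\end{cases}
\end{aligned}\tag{4}
$$
In particular, $W_A(z)\le1-u$. Since $W_{[z]}(0)=\rho<2$, applying (1) to $A$ and $[z]$ shows that $u<\frac12$.

**The district $B$.** Let $B$ have $j+1$ agents at $2$ and the rest at $0$. By maximality of $j$, its representative is $b=1+t$ with $t>0$. We have
$$c_B(0)=2p+\frac2\lambda,\qquad c_B(b)\ge(1-p)b+p(2-b)-\frac2\lambda.$$
Our choice of $\lambda$ gives $(2\rho+2)/\lambda<2-\rho\le2p(2-\rho)$. Hence
$$b\,W_B(0)=\rho\,c_B(0)-c_B(b)<2p+(2p-1)b=1+u+\frac{ut}2. \tag{5}$$

**The contradiction.** It suffices to show that the product of the right sides of (4) and (5) is at most $b^2$. Since both weights are positive, this gives $W_A(b)W_B(0)<1$, contradicting (1).

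If $b\le z$, the first factor is at most $z-u=1/(1+u)$ and the second is at most $(1+u)b$. Their product is at most $b<b^2$.

If $b>z$, put $\sigma=u+u^2<1$, so that $(1+u)z=1+\sigma$. Then $b^2$ minus the product equals
$$(1+t)^2-(1-\sigma+2t)\Bigl(1+u+\frac{ut}2\Bigr)=(1-u)\,t^2-\frac{5-\sigma}2\,ut+(2+u)\,u^2.$$
This quadratic in $t$ has a positive leading coefficient. Since $(1-u)(2+u)=2-\sigma$, its discriminant is
$$\frac{u^2}4\bigl((5-\sigma)^2-16(2-\sigma)\bigr)=\frac{u^2}4(\sigma-1)(\sigma+7)\le0.$$
So the quadratic is nonnegative, as required. Thus every continuous mechanism has distortion at least 2.

## 6. The upper bounds

Each mechanism below outputs the median representative. By Lemma 1(i), it suffices to check, for a single district with cost $c$ and representative $a$, that
$$c(a)+|a-o|\le\rho\,c(o)\qquad\text{for all }o\in Z\setminus\{a\}. \tag{6}$$

**Distortion 3, for any $Z$.** Let $a$ minimize $c$ over $Z$. Then $|a-o|\le c(a)+c(o)$ and $c(a)\le c(o)$, which give (6) with $\rho=3$. When $Z=\mathbb R$, take $a$ to be the median agent's position.

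**Distortion 7, for finite $Z$.** Let $\pi(x)$ be the point of $Z$ nearest to $x$, with ties broken to the left. Let $a=\pi(\operatorname{median}A)$.

The points at least as close to $a$ as to $o$ form a closed half-line that contains the median, and hence at least half the agents. Each of these agents is at distance at least $|a-o|/2$ from $o$, so $|a-o|\le4c(o)$. Every other agent pays at most $|a-o|$ more at $a$ than at $o$, so $c(a)\le c(o)+|a-o|/2\le3c(o)$. Adding the two bounds gives (6) with $\rho=7$.

**Strategyproofness and ordinality.** For $Z=\mathbb R$, let $\pi$ be the identity. The preceding mechanism is then the distortion-3 mechanism above, so one argument covers both settings.

Since $\pi$ is nondecreasing, the output is the median of the district medians of the agents' favourite locations $\pi(x_i)$. In particular, the discrete mechanism is ordinal.

As a function of one argument, a median is the nearest-point projection onto a closed interval, possibly unbounded or a single point. So is a composition of two such projections. Thus, with all other reports fixed, the output is the projection of an agent's reported favourite onto a fixed interval. If her true favourite lies in this interval, reporting truthfully obtains it. Otherwise she obtains the endpoint nearest her favourite. Every other attainable location lies beyond that endpoint and is no closer to her. Hence both mechanisms are strategyproof.

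**Distortion 2, for $Z=\mathbb R$.** Replace each agent by four copies, which leaves $c$ unchanged. Sort the copies and split them into four equal blocks, with means $q_1\le q_2\le q_3\le q_4$. Following [3], let $a=(q_2+q_3)/2$. Put $h=(q_4-q_1)/2$.

The two outer blocks lie on opposite sides of $a$, so together they have average distance exactly $h$ from $a$. The two inner blocks together have mean $a$ and lie in $[q_1,q_4]$. Their average distance from $a$ is at most their standard deviation, which is at most half the length of this interval, namely $h$. Hence $c(a)\le h$.

For $o>a$,
$$4c(o)\ge(o-q_1)+(o-q_2)+(o-q_3)+(q_4-o)=2(o-a)+2h.$$
The case $o<a$ is symmetric. Thus $2c(o)\ge|a-o|+c(a)$, which is (6) with $\rho=2$.

This completes the proof of the theorem. ∎

## References

1. A. Filos-Ratsikas and A. A. Voudouris. Approximate mechanism design for distributed facility location. arXiv:2007.06304.
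2. E. Anshelevich, A. Filos-Ratsikas and A. A. Voudouris. The distortion of distributed metric social choice. arXiv:2107.05456.
3. A. Filos-Ratsikas, P. Kanellopoulos, A. A. Voudouris and R. Zhang. Settling the distortion of distributed facility location. AAMAS 2023; arXiv:2301.01604.
4. A. Filos-Ratsikas, P. Kanellopoulos, A. A. Voudouris and R. Zhang. The distortion of distributed facility location. *Artificial Intelligence* 328 (2024), 104066.
5. A. D. Procaccia and M. Tennenholtz. Approximate mechanism design without money. *ACM Transactions on Economics and Computation* 1(4) (2013), Article 18.
6. A. A. Voudouris. Metric distortion of obnoxious distributed voting. arXiv:2412.11492.
7. H. Moulin. On strategy-proofness and single peakedness. *Public Choice* 35(4) (1980), 437–455.
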